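\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\resto}{\upharpoonright}

\begin{document}
\title{Maximal hyperfinite subrelations and bundles of hyperbolic spaces: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bowen asserts that if a probability-measure-preserving equivalence relation acts properly on a bundle of hyperbolic spaces, then each aperiodic hyperfinite subrelation has a unique maximal hyperfinite extension. We show that this is false without a growth condition, and we give a short self-contained proof when orbits grow at most exponentially. Under the original hypotheses, the same argument produces a unique maximal \emph{elementary} extension.
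\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of Bowen's paper \cite{bowen}, and to supply a hypothesis that is missing from its statement. We begin with the setting. Statements and numbers quoted from \cite{bowen} are those of the arXiv version.

Let $\cR$ be a countable Borel equivalence relation preserving the measure of a standard probability space $(X,\mu)$. We write $[x]$ for the $\cR$-class of $x$ and $[\cR]$ for the full group. A subrelation $\cS\le\cR$ is {\bf aperiodic} if its classes $[x]_\cS$ are infinite, and {\bf hyperfinite} if it is an increasing union of subrelations with finite classes. Sets and maps are Borel, and null sets are ignored.

\begin{defn}[Bowen's Main Assumption]
The {\bf Main Assumption} consists of the following conditions.
\begin{itemize}
\item The measure $\mu$ is non-atomic and $\cR$ is ergodic.
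\item The relation $\cR$ acts on a separable bundle $\sH\to X$ of geodesic Gromov hyperbolic spaces, through a cocycle of isometries $\alpha(x,y):\sH_y\to\sH_x$.
\item There is a section $\sigma:X\to\sH$ whose orbit maps $\sigma_x:[x]\to\sH_x$, given by $\sigma_x(y)=\alpha(x,y)\sigma(y)$, have finite preimages of balls\footnote{Orbit points are counted with multiplicity, as in the proofs of \cite{bowen}. Otherwise a bundle of one-point spaces would qualify.} and have relatively compact image in the Gromov completion of $\sH_x$.
\end{itemize}
\end{defn}

We keep only one piece of this data. For distinct $\cR$-related points $x,y$, let $d(x,y)$ be $1$ plus the distance from $\sigma(x)$ to $\sigma_x(y)$, and let $d(x,x)=0$. Each class $([x],d)$ is then a hyperbolic metric space with finite balls and compact Gromov completion $\overline{[x]}=[x]\cup\partial[x]$. By ergodicity one hyperbolicity constant serves for all classes.

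\begin{defn}[Selections]
A {\bf selection} assigns to each $x\in X$ a finite nonempty set $P_x\subset\partial[x]$. It is {\bf $\cS$-invariant} if $P_x=P_y$ whenever $x\cS y$. We call $\cS$ {\bf elementary} if it has an invariant selection, and {\bf loxodromic} if it has one with $|P_x|=2$ for all $x$.
\end{defn}

\subsection{Hyperfinite subequivalence relations}

According to \cite[Theorem 1.3]{bowen}, the Main Assumption implies that every aperiodic hyperfinite $\cS\le\cR$ has the following property.
\begin{itemize}
\item[(U)] Exactly one maximal hyperfinite subrelation of $\cR$ contains $\cS$, and $\cS$ together with the normalizer of $[\cS]$ in $[\cR]$ generates a hyperfinite relation.
\end{itemize}
That statement cannot be proved as it stands.

\begin{prop}\label{prop:false}
The orbit relation of any free ergodic measure-preserving action of $\Z\times\mathbb{F}_2$ on $(X,\mu)$ satisfies the Main Assumption for a suitable bundle. Both parts of {\rm (U)} fail for the orbit relation of the factor $\Z$.
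\end{prop}

The faulty step is the assertion that a relation fixing a boundary point is hyperfinite \cite[Proposition 2.10 and Theorem 3.2]{bowen}. It is adapted from a theorem of Kaimanovich \cite[Theorem 3.4]{kai} about graphings of uniformly bounded degree, and the Main Assumption contains no such bound. The following condition is enough to repair it.

\begin{defn}[Growth]
A subrelation $\cS\le\cR$ is {\bf exponentially bounded} if $X$ is a countable union of sets $Y$ such that, for each $x\in Y$,
\begin{equation}\label{eq:growth}
\sum_{y\in[x]_\cS\cap Y}e^{-\kappa d(x,y)}<\infty\qquad\text{for some }\kappa\in\N.
\end{equation}
This property passes to subrelations.
\end{defn}

\begin{example}
The relation $\cR$ is exponentially bounded if the bundle comes from a hyperbolic graphing of bounded degree, as it does for a free action of a hyperbolic group. More generally, it suffices that for some constants $a,\rho$, every $r$-ball in a fiber contains at most $a^r$ disjoint $\rho$-balls. To see this, cover $X$ by $(2\rho+1)$-separated sets using (B2) of Appendix \ref{app:mer}.
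\end{example}

\begin{example}
Suppose $\cR$ is ergodic and has a locally finite treeing. Properly color the edges by positive integers, and give length $i$ to the edges of color $i$. The resulting bundle of trees satisfies the Main Assumption. Since $\sum_{i\ge1}e^{-i}<1$, condition \eqref{eq:growth} holds with $Y=X$ and $\kappa=1$.
\end{example}

Here is the corrected theorem.

\begin{thm}\label{thm:main}
Under the Main Assumption, let $\cS\le\cR$ be aperiodic and hyperfinite. If $\cR$ is exponentially bounded, or if $\cS$ is loxodromic, then $\cS$ has property {\rm (U)}.
\end{thm}

We deduce it from a statement that needs no growth condition.

\begin{thm}\label{thm:elementary}
Under the Main Assumption, every aperiodic hyperfinite $\cS\le\cR$ lies in a unique maximal elementary subrelation $\cM$. This relation contains every hyperfinite subrelation that contains $\cS$. It also contains the graph of every $\phi\in[\cR]$ for which $\cS\cap(\phi\times\phi)(\cS)$ is aperiodic, and in particular the graph of every element normalizing $[\cS]$.
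\end{thm}

So (U) holds whenever elementary subrelations are hyperfinite, which is the assertion on which the original proof rests. The other results of \cite{bowen}, including the Tits alternative, are not treated here.

\subsection{Related literature}

The overall plan is Bowen's: attach canonical boundary data to $\cS$, show that the data do not change when $\cS$ is enlarged, and take their stabilizer. The selection of at most two boundary points by a barycenter argument is due to Adams \cite{adams88,adams94} and Kaimanovich \cite{kai}.

The hard step is \cite[Theorem 3.5]{bowen}, which says that a parabolic relation has no loxodromic subrelation. Bowen applies mass transport to a map $\Phi$ that moves points toward a fixed boundary point, and we borrow that idea. The simplification is to pass to a sparse subset \emph{before} defining $\Phi$. Trajectories then merge exactly, as they would in a tree (Lemma \ref{lem:merge}), and $\Phi$ is onto at once. This removes the need for convex hulls, projections, limit set theorems, quasi-geodesics, limits of subgraphs and ergodic decomposition. We also need no topology on the space of fields of measures, and no separate amenability argument for normalizers.

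Kaimanovich \cite[\S1]{kai} constructs approximately invariant measures in two ways. For exponentially bounded spaces he averages over growing balls of base points. For CAT$(-1)$ spaces with finite critical exponent he averages Patterson-type measures along a ray. Section \ref{sec:growth} combines the two. He also gives examples in which boundary amenability fails without such assumptions; Proposition \ref{prop:false} is an instance of the same phenomenon.

For treeable relations, Tserunyan and Tucker-Drob \cite{ttd2} have proved uniqueness of maximal amenable extensions when the measure is only quasi-invariant. They build on their analysis of ends in \cite{ttd1}. We consider invariant measures only.

\subsection{Organization}

The appendices list the standard facts that we use, labeled (A1)--(A4) and (B1)--(B4). Section \ref{sec:select} constructs the canonical selection, and \S\ref{sec:rigid} shows that it does not change under enlargement. Section \ref{sec:growth} proves hyperfiniteness, and is the only place where growth is assumed. The two theorems are deduced in \S\ref{sec:max}, and the counterexample is in \S\ref{sec:example}. The Main Assumption is in force in \S\S\ref{sec:select}--\ref{sec:max}.

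\section{Invariant selections}\label{sec:select}

A {\bf field} assigns to each $x\in X$ a probability measure $\nu_x$ on $\overline{[x]}$. It is $\cS$-invariant if $\nu_x=\nu_y$ whenever $x\cS y$.

\begin{lem}\label{lem:field}
Every hyperfinite $\cS\le\cR$ has an invariant field.
\end{lem}

\begin{proof}
Write $\cS$ as an increasing union of finite subrelations $\cS_n$, and let $\lambda_n(x)$ be the uniform measure on $[x]_{\cS_n}$. View $\overline{[x]}$ as a closed subset of the cube $Q$, as in Appendix \ref{app:hyp}, and let $(h_j)$ be dense in the unit ball of $C(Q)$. The functions
\[
x\mapsto\Big(2^{-j}\int h_j\,d\lambda_n(x)\Big)_j
\]
form a bounded sequence in the Hilbert space $L^2(X;\ell^2)$. By weak compactness and Mazur's lemma, there are finite convex combinations $\lambda'_n$ of $\{\lambda_m:m\ge n\}$ for which these functions converge in norm. Along a subsequence they converge almost everywhere, so $\lambda'_n(x)$ converges weakly to a probability measure $\nu_x$ on $\overline{[x]}$. If $x\cS y$, then $\lambda'_n(x)=\lambda'_n(y)$ for large $n$. Hence $\nu_x=\nu_y$.
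\end{proof}

\begin{lem}\label{lem:two}
If $\cS$ is aperiodic and $\nu$ is an $\cS$-invariant field, then the support of $\nu_x$ consists of one or two points of $\partial[x]$ for a.e.\ $x$.
\end{lem}

\begin{proof}
Let $C_r(y)$ be the set of triples in $\overline{[y]}^{\,3}$ whose three pairwise Gromov products at $y$ are at most $r$. Suppose a triple lies in both $C_r(y)$ and $C_r(z)$. By (A1), at most one of its entries $a$ has $(a|z)_y>r+\delta$, and at most one has $(a|y)_z>r+\delta$. Applying (A3) to a remaining entry gives $d(y,z)\le2r+3\delta$. So each triple lies in $C_r(y)$ for only finitely many $y$.

By Fatou's lemma, for each $\epsilon>0$ the set $\{x:\nu_x^3(C_r(x))\ge\epsilon\}$ therefore has finite intersection with every $\cS$-class. It is null by (B1). As $r$ and $\epsilon$ are arbitrary, (A4) shows that for a.e.\ $x$, in $\nu_x^3$-almost every triple two entries equal the same boundary point. Thus $\nu_x$ has no atom in $[x]$, and there are no three disjoint sets of positive $\nu_x$-measure.
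\end{proof}

The two lemmas show that an aperiodic hyperfinite subrelation is elementary.

Now let $\cS$ be any aperiodic elementary subrelation. Lemma \ref{lem:two}, applied to uniform measures, shows that every $\cS$-invariant selection has $|P_x|\le2$. Finite unions of invariant selections are again invariant selections, so by this bound countable unions are too. Taking the union of a maximizing sequence, we obtain one that maximizes $\int|P_x|\,d\mu$. It contains all the others. We denote this {\bf largest selection} by $P^\cS$.

\section{Relations that fix a boundary point}\label{sec:rigid}

This section proves the central step.

\begin{thm}\label{thm:rigid}
Let $\cS\le\cT\le\cR$, with $\cS$ aperiodic and $\cT$ elementary. Then $P^\cS=P^\cT$.
\end{thm}

In outline, suppose $\cT$ fixes $\xi$ and $\cS$ fixes a second point $\eta$. On a sparse set we send each point to the next one in the direction of $\xi$. Every point is hit, because its $\cS$-class runs all the way back to $\eta$. Since the measure is invariant, the map is then a bijection. But trajectories in one $\cT$-class merge. So each $\cT$-class is a single trajectory, and its backward end is $\eta$.

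\subsection{Trajectories in a sparse set}

Fix a class $Z$ and a point $\xi\in\partial Z$. One should think of $(u|\xi)_y$ as the distance from $y$ to the ray from $u$ to $\xi$. A set is {\bf $L$-separated} if any two distinct points of it that lie in one class are at distance greater than $L$.

\begin{lem}\label{lem:transfer}
Let $a\in\overline Z$ and $u,y\in Z$ satisfy $(a|\xi)_u\le t$, $(u|\xi)_y\le t$ and $d(u,y)>2t+3\delta$. Then
\[
(a|u)_y\ge d(u,y)-t-2\delta\qquad\text{and}\qquad\big|(a|\xi)_y-(u|\xi)_y\big|\le\delta.
\]
\end{lem}

\begin{proof}
By (A3), $(y|\xi)_u>t+\delta$, so $(a|y)_u\le t+\delta$ by (A2). Now (A3) gives the first inequality. It implies $(a|u)_y>(u|\xi)_y+\delta$, and the second inequality follows from (A1).
\end{proof}

\begin{lem}\label{lem:merge}
Let $s\ge\delta$ and let $W\subset Z$ be $(2s+7\delta)$-separated. Suppose that for each $u\in W$ the set $\{v\in W\setminus\{u\}:(u|\xi)_v\le s\}$ is nonempty, and let $\Phi u$ be a point of this set nearest to $u$. Then the following hold for all $z\in W$.
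\begin{enumerate}
\item[\rm(a)] For every $n\ge0$ we have $(z|\xi)_{\Phi^nz}\le s+\delta$ and $d(z,\Phi^nz)\ge n\delta$. Consequently $\Phi^nz\to\xi$.
\item[\rm(b)] Every $y\in W$ with $(z|\xi)_y\le s-\delta$ equals $\Phi^nz$ for some $n\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The case $n=0$ is trivial. Suppose $u=\Phi^nz$ has $(z|\xi)_u\le s+\delta$, and put $v=\Phi u$. Lemma \ref{lem:transfer} with $a=z$ and $t=s+\delta$ gives
\[
(z|\xi)_v\le(u|\xi)_v+\delta\le s+\delta\qquad\text{and}\qquad(z|u)_v\ge d(u,v)-s-3\delta.
\]
The latter says that $d(z,v)-d(z,u)\ge d(u,v)-2s-6\delta$, which exceeds $\delta$. This completes the induction. By (A3), $(\Phi^nz|\xi)_z\to\infty$.

(b) Suppose the trajectory of $z$ misses $y$. We show by induction that $(\Phi^nz|\xi)_y\le s$ for all $n$, which contradicts $\Phi^nz\to\xi$. The case $n=0$ is given. Assume the bound for $u=\Phi^nz$, and put $v=\Phi u$. Then $y$ is a candidate for $\Phi u$, so $d(u,v)\le d(u,y)$. Hence
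\[
(u|v)_y\ge d(v,y)/2>s+\delta,
\]
and $(v|\xi)_y\le s+\delta$ by (A2). Also $(z|\xi)_v\le s+\delta$ by (a). So Lemma \ref{lem:transfer} applies to $z,v,y$ with $t=s+\delta$, and it gives $(v|\xi)_y\le(z|\xi)_y+\delta\le s$.
\end{proof}

\subsection{The largest selection does not change}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Clearly $P^\cT\subset P^\cS$. Suppose they differ on a set $A$ of positive measure. For $x\in A$ we can write
\[
P^\cT_x=\{\xi(x)\},\qquad P^\cS_x=\{\xi(x),\eta(x)\},\qquad\eta(x)\ne\xi(x).
\]
Choose $r$ such that $(\xi(x)|\eta(x))_x\le r$ on a non-null subset of $A$, and put $s=r+3\delta$. By (B2), this subset contains a non-null $(2s+7\delta)$-separated set $Y$. The point $\xi$ is constant on the classes of $\cT\resto Y$, and $\eta$ is constant on those of $\cS\resto Y$.

For distinct $\cS$-related $w,y\in Y$, say that $y$ is {\bf ahead of} $w$, and that $w$ is {\bf behind} $y$, if $(w|\xi)_y\le r+\delta$.

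\medskip
\noindent{\bf Claim 1.} Almost every point of $Y$ has infinitely many points ahead of it and infinitely many behind it.

\begin{proof}[Proof of Claim 1]
Of two distinct $\cS$-related points $w,y\in Y$, one is ahead of the other. Otherwise (A2) gives $(w|\eta)_y\le r+\delta$ and $(y|\eta)_w\le r+\delta$, and then $d(w,y)\le2r+3\delta$ by (A3), contrary to separation.

Counting pairs, among any $2n+2$ points of an $\cS\resto Y$-class some point has more than $n$ of the others ahead of it. So the set of points with at most $n$ points ahead of them meets each $\cS$-class in a finite set. It is null by (B1). The same argument applies to points behind.
\end{proof}

Apply Lemma \ref{lem:merge} to each class $W$ of $\cT\resto Y$; its hypothesis holds by Claim 1. Breaking ties with a Borel linear order on $X$, we get a Borel map $\Phi:Y\to Y$.

\medskip
\noindent{\bf Claim 2.} The map $\Phi$ is a bijection, and each class $W$ is a single $\Phi$-orbit.

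\begin{proof}[Proof of Claim 2]
If $w$ is behind $y$, then $y=\Phi^nw$ for some $n\ge1$, by Lemma \ref{lem:merge}(b). So $\Phi$ is onto. Mass transport gives $\int_Y|\Phi^{-1}(y)|\,d\mu(y)=\mu(Y)$, so $\Phi$ is also injective.

Given $z,z'\in W$, choose $y$ ahead of $z$ with $d(z,y)>d(z,z')+r+2\delta$. Then $(z|z')_y>r+2\delta$, so (A2) gives $(z'|\xi)_y\le r+2\delta=s-\delta$. By Lemma \ref{lem:merge}(b), the trajectories of $z$ and $z'$ both pass through $y$.
\end{proof}

\noindent{\bf Claim 3.} For $y\in Y$, the points $y_n=\Phi^{-n}y$ converge to $\eta(y)$.

\begin{proof}[Proof of Claim 3]
Let $m>n>0$. By Lemma \ref{lem:merge}(a), we may apply Lemma \ref{lem:transfer} to $y_m,y_n,y$ with $t=s+\delta$. It gives $(y_m|y_n)_y\ge n\delta-s-3\delta$, so $(y_n)$ converges to a boundary point.

The infinitely many points $w$ behind $y$ are among the $y_n$. For each of them $\eta(w)=\eta(y)$, so Lemma \ref{lem:transfer} with $t=r+\delta$ gives $(\eta(y)|w)_y\ge d(w,y)-r-3\delta$. Hence the limit is $\eta(y)$.
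\end{proof}

By Claims 2 and 3, $\eta$ is constant on the classes of $\cT\resto Y$. Therefore
\[
x\mapsto P^\cT_x\cup\{\eta(y):y\in[x]_\cT\cap Y\}
\]
is a $\cT$-invariant selection. It is strictly larger than $P^\cT$ on $Y$, a contradiction.
\end{proof}

\section{Exponentially bounded relations}\label{sec:growth}

\begin{thm}\label{thm:amenable}
An elementary, exponentially bounded subrelation $\cT\le\cR$ is hyperfinite.
\end{thm}

We first build measures along rays that are invariant up to a bounded factor, and then average that factor away. For $x,y$ in a class $Z$, $\xi\in\partial Z$ and $t\in\N$, put
\[
D_{x,t}(y)=d(x,y)-2\min\{t,(y|\xi)_x\}.
\]
In a tree, $D_{x,t}+t$ is the distance to the point at time $t$ on the ray from $x$ to $\xi$.

\begin{lem}\label{lem:shift}
Given $\xi$ and $x,x'\in Z$, there are $j\in\Z$ and $c\in\R$ such that, for all large $t$,
\[
\sup_{y\in Z}\big|D_{x',t+j}(y)-D_{x,t}(y)-c\big|\le14\delta+2.
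\]
\end{lem}

\begin{proof}
Put $\ell=d(x,x')$, $b=(y|\xi)_x$ and $b'=(y|\xi)_{x'}$. We write $\pm e$ for an error of absolute value at most $e$. For $z\in Z$ we have the identity $(y|z)_{x'}-(y|z)_x=(x|z)_{x'}-(x'|y)_x$. If $z$ is close enough to $\xi$, then by (A1), replacing $z$ by $\xi$ changes each product by at most $\delta$. So
\begin{equation}\label{eq:b}
b'-b=(x|\xi)_{x'}-(x'|y)_x\pm3\delta.
\end{equation}
Since $d(x',y)-d(x,y)=\ell-2(x'|y)_x$, it follows that
\[
d(x',y)-2b'=d(x,y)-2b+c\pm6\delta,\qquad\text{where }c=\ell-2(x|\xi)_{x'}.
\]
Let $j$ be the integer part of $(x|\xi)_{x'}-(x'|\xi)_x$. As $D_{x,t}(y)=d(x,y)-2b+2(b-t)_+$, it remains to show that
\[
(b'-t-j)_+=(b-t)_+\pm(4\delta+1).
\]
If $b\ge\ell$, then $(x'|y)_x=(x'|\xi)_x\pm\delta$ by (A1), so \eqref{eq:b} gives $b'-j=b\pm(4\delta+1)$. If $b<\ell$, then $b'\le2\ell+3\delta$ by \eqref{eq:b}, so both positive parts vanish for $t$ beyond a bound independent of $y$.
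\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
By (B3), it suffices to treat $\cT\resto Y$, where $Y$ is a set on which \eqref{eq:growth} holds for $\cT$ with one value of $\kappa$. Below, $x$ and $x'$ are $\cT$-related points of $Y$, and $\|\cdot\|$ is the norm of $\ell^1([x]_\cT\cap Y)$.

Let $P$ be a $\cT$-invariant selection. For $\xi\in P_x$, let $m_{x,\xi,t}$ be the probability measure on $[x]_\cT\cap Y$ proportional to $e^{-\kappa D_{x,t}}$. It exists by \eqref{eq:growth}. With $C=e^{2\kappa(14\delta+2)}$, Lemma \ref{lem:shift} gives
\begin{equation}\label{eq:harnack}
m_{x',\xi,t+j}\le C\,m_{x,\xi,t}\qquad\text{for all large }t,
\end{equation}
where $j$ depends on $x,x',\xi$. Define
\[
f_n(x)=\frac1{|P_x|}\sum_{\xi\in P_x}\sum_{t=1}^nm_{x,\xi,t},\qquad
f_{n,i}(x)=\max_{d(x,x')\le i}f_n(x'),
\]
the maximum being pointwise. Then $\|f_n(x)\|=n$.

Fix $x$ and $i$. The maximum involves finitely many points $x'$. By \eqref{eq:harnack} there is a $J$ such that $f_n(x')\le Cf_{n+J}(x)+f_J(x')$ for all of them and all $n$. Hence
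\[
\limsup_{n\to\infty}\|f_{n,i}(x)\|/n\le C.
\]
Choose $n_k$ so that $\|f_{n_k,2k}(x)\|\le2Cn_k$ outside a set of measure $2^{-k}$. By the Borel--Cantelli lemma, almost every $x$ satisfies this bound for all large $k$. Put
\[
F_k(x)=\sum_{i=1}^kf_{n_k,i}(x),\qquad\text{so that }\|F_k(x)\|\ge kn_k.
\]
Let $\ell\le k$ be an integer with $d(x,x')\le\ell$. Then $f_{n_k,i}(x')\le f_{n_k,i+\ell}(x)$, and summing over $i$ gives
\[
F_k(x')\le F_k(x)+\ell f_{n_k,2k}(x).
\]
The same holds with $x$ and $x'$ exchanged, so $\|F_k(x)-F_k(x')\|\le4C\ell n_k$ for large $k$. The probability measures $\lambda_k(x)=F_k(x)/\|F_k(x)\|$ thus satisfy $\|\lambda_k(x)-\lambda_k(x')\|\le8C\ell/k\to0$. Now apply (B4).
\end{proof}

\section{Maximal hyperfinite subequivalence relations}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{thm:elementary}]
By \S\ref{sec:select}, $\cS$ is elementary. Put
\[
\cM=\{(x,y)\in\cR:P^\cS_x=P^\cS_y\}.
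\]
This is an elementary subrelation containing $\cS$. If $\cT\ge\cS$ is elementary, then $P^\cS=P^\cT$ by Theorem \ref{thm:rigid}, so $\cT\le\cM$. This applies in particular when $\cT\ge\cS$ is hyperfinite, again by \S\ref{sec:select}.

Let $\phi\in[\cR]$ and $\cS'=(\phi\times\phi)(\cS)$. Since $[\phi x]=[x]$, the map $\phi$ carries $\cS$-invariant selections bijectively to $\cS'$-invariant ones, so $P^{\cS'}_{\phi x}=P^\cS_x$. If $\cS\cap\cS'$ is aperiodic, Theorem \ref{thm:rigid} gives $P^\cS=P^{\cS\cap\cS'}=P^{\cS'}$. Hence $(x,\phi x)\in\cM$ for a.e.\ $x$. If $\phi$ normalizes $[\cS]$, then $\cS'=\cS$, so this case is included.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:elementary}, both parts of (U) hold if $\cM$ is hyperfinite. By Theorem \ref{thm:amenable}, it is enough that $\cM$ be exponentially bounded. This is immediate if $\cR$ is.

Suppose instead that $\cS$ is loxodromic. By (B2), we can cover $X$ by countably many sets $Y$, each with a constant $r$, such that $Y$ is $(2r+6\delta+2)$-separated and the two points of $P^\cS_u$ have Gromov product at most $r$ at $u$, for all $u\in Y$. Fix $x\in Y$, and let $u\in[x]_\cM\cap Y$ satisfy $n\le d(x,u)<n+1$. By (A1) and (A3), some $\zeta\in P^\cS_x$ has $(u|\zeta)_x\ge n-r-2\delta$. Two such points $u,v$ with the same $\zeta$ have $(u|v)_x\ge n-r-3\delta$. Then $d(u,v)\le2r+6\delta+2$, so $u=v$. Thus there are at most two points $u$ for each $n$, and \eqref{eq:growth} holds for $\cM$.
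\end{proof}

\section{A counterexample without the growth condition}\label{sec:example}

\begin{proof}[Proof of Proposition \ref{prop:false}]
Write $G=\langle c\rangle\times\langle a,b\rangle$, with word length $|\cdot|$. Let $H$ be the combinatorial horoball over $G$. This is the graph with vertex set $G\times\{0,1,2,\dots\}$ in which $(g,n)$ is joined to $(g,n+1)$, and to $(h,n)$ whenever $0<|g^{-1}h|\le2^n$. It is connected and locally finite, and $G$ acts on it by left multiplication, freely on vertices. The horoball over any connected graph is hyperbolic and has exactly one boundary point \cite[Theorem 3.8 and Lemma 3.11]{gm}.

Let $\cR$ be the orbit relation of the given action, and put
\[
\sH=X\times H,\qquad\alpha(gx,x)(x,p)=(gx,gp),\qquad\sigma(x)=(x,(e,0)).
\]
The orbit map $\sigma_x$ sends $g^{-1}x$ to the vertex $(g,0)$, so preimages of balls are finite. The fibers are proper and geodesic, so their completions are compact. Thus the Main Assumption holds.

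Let $\cS,\cS_a,\cS_b$ be the orbit relations of $\langle c\rangle,\langle c,a\rangle,\langle c,b\rangle$. These groups are infinite abelian, so the three relations are aperiodic and hyperfinite. The relation $\cR$ is not hyperfinite, because $G$ is non-amenable and its action is free and measure-preserving.

Increasing unions of hyperfinite relations are hyperfinite, so by exhaustion each of $\cS_a$ and $\cS_b$ lies in a maximal hyperfinite subrelation. These two maximal subrelations contain $\cS$. They are distinct, since $\cS_a$ and $\cS_b$ generate $\cR$. Finally, $c$ is central, so $G$ normalizes $[\cS]$ and the normalizer generates $\cR$.
\end{proof}

In this example $\partial[x]$ is a single point. So $\cR$ is elementary without being hyperfinite, and the relation $\cM$ of Theorem \ref{thm:elementary} is all of $\cR$.

\appendix

\section{Hyperbolic geometry}\label{app:hyp}

Let $Z$ be a class. The {\bf Gromov product} is $(a|b)_y=\frac12\big(d(a,y)+d(b,y)-d(a,b)\big)$. It is extended to $\overline Z=Z\cup\partial Z$ by taking the least lower limit along sequences in $Z$ converging to $a$ and $b$. The following facts are standard; see \cite[\S5]{vaisala} or \cite[III.H.3]{bh}. There is a constant $\delta>0$, depending only on the hyperbolicity constant, such that for all $a,b,c\in\overline Z$ and $y,z\in Z$:
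\begin{itemize}
\item[(A1)] $(a|c)_y\ge\min\{(a|b)_y,(b|c)_y\}-\delta$.
\item[(A2)] If $(a|c)_y\le t$ and $(a|b)_y>t+\delta$, then $(b|c)_y\le t+\delta$.
\item[(A3)] $d(y,z)-\delta\le(a|y)_z+(a|z)_y\le d(y,z)$.
\item[(A4)] $(a|b)_y=\infty$ exactly when $a=b\in\partial Z$. A sequence $(a_n)$ converges to $\xi\in\partial Z$ exactly when $(a_n|\xi)_y\to\infty$. A sequence in $Z$ converges to some boundary point exactly when $(a_m|a_n)_y\to\infty$.
\end{itemize}
Here (A2) is a restatement of (A1), and (A3) is the limiting form of an identity that is exact for $a\in Z$.

To fix the Borel structure, take $\epsilon>0$ small. For distinct $a,b\in[x]$, let $\rho_x(a,b)$ be the infimum of $\sum_i\exp(-\epsilon(a_{i-1}|a_i)_x)$ over finite chains in $[x]$ from $a$ to $b$. This defines a metric bounded by $1$, whose completion is $\overline{[x]}$. Choose Borel maps $g_i:X\to X$ with $[x]=\{g_ix:i\in\N\}$ \cite{fm}. Then $a\mapsto(\rho_x(a,g_ix))_i$ embeds the compact space $\overline{[x]}$ in the cube $Q=[0,1]^\N$, and the completions together form a Borel subset of $X\times Q$. The Gromov products, and the identifications $\overline{[x]}=\overline{[y]}$ for $x\cR y$, are obtained by limits over the countable set $[x]$. They are therefore Borel.

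\section{Measured equivalence relations}\label{app:mer}

Invariance of $\mu$ is equivalent to the {\bf mass transport principle}: for Borel $F:\cR\to[0,\infty]$,
\[
\int\sum_{y\in[x]}F(x,y)\,d\mu(x)=\int\sum_{x\in[y]}F(x,y)\,d\mu(y).
\]
The saturation of a null set is null, and we discard such saturations without comment. We use four further facts.
\begin{itemize}
\item[(B1)] If $\cS$ is aperiodic and $B$ meets every $\cS$-class in a finite set, then $B$ is null. Indeed, let each $x$ share a unit mass equally among the points of $B\cap[x]_\cS$, if there are any. Every point of $B$ receives infinite mass.
\item[(B2)] For each $L$, the space $X$ is a countable union of $L$-separated Borel sets. Indeed, the graph $\{0<d\le L\}$ is locally finite, and a locally finite Borel graph has a proper Borel coloring with countably many colors \cite[Proposition 4.5]{kst}.
\item[(B3)] Subrelations of hyperfinite relations are hyperfinite. If $X=\bigcup_iY_i$ and every $\cT\resto Y_i$ is hyperfinite, then so is $\cT$, since hyperfiniteness passes from a set to its saturation \cite[Proposition 1.3]{jkl}.
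\item[(B4)] (Connes--Feldman--Weiss \cite{cfw}; see also \cite[\S\S9--10]{km}.) A relation $\cT$ is hyperfinite if there are Borel families $\lambda_k(x)$ of probability measures on $[x]_\cT$ such that $\|\lambda_k(x)-\lambda_k(x')\|_1\to0$ for almost all $(x,x')\in\cT$.
\end{itemize}

\end{document}
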